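\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\F{\mathcal F}
\def\E{\mathcal E}
\def\U{\mathcal U}
\def\P{\mathcal P}
\def\Q{\mathcal Q}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Rauzy's theorem in compact groups]{On normality and determinism in arbitrary compact metrizable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37A35; Secondary 37A15, 22D40, 11K16}

\begin{abstract}
We show that Rauzy's characterization of deterministic numbers holds for every ergodic endomorphism of a compact metrizable group and every F\o lner sequence in $\N$: translation by an element $y$ preserves normality if and only if $y$ is deterministic. The group need not be Abelian and the entropy need not be finite. This answers two questions of Bergelson and Downarowicz, who proved the theorem for tori and some other Abelian groups. We also prove it for actions of countable amenable groups by automorphisms with completely positive entropy, along any nested or tempered F\o lner sequence.
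\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the map $t\mapsto rt$ of the circle, where $r\ge2$ is an integer. A number is \emph{normal} in base $r$ when the empirical measures along its orbit converge to the Lebesgue measure. It is \emph{deterministic} when all their accumulation points have entropy zero. A theorem of G.~Rauzy \cite{Ra} ties the two notions together: $y$ is deterministic exactly when $x+y$ is normal for all normal $x$.

Both notions make sense for any surjective continuous endomorphism $T$ of a compact metrizable group $X$, with the Haar measure in place of the Lebesgue measure, and with averages taken along a F\o lner sequence $\F$ in $\N$. In this setting V.~Bergelson and T.~Downarowicz \cite{BD} proved that deterministic elements preserve normality if $T$ is ergodic and has finite entropy. They obtained the converse for ergodic toral endomorphisms \cite[Theorem~6.32]{BD}, for solenoids and for certain endomorphisms of $(\Z/p\Z)^\N$. They asked whether the converse holds for all ergodic endomorphisms \cite[Question~6.15]{BD}, and whether left and right translations lead to the same notion \cite[Question~6.7]{BD}. (An earlier statement of T.~Kamae \cite{Ka} covers some Abelian groups; see \cite{BD} for reservations about its proof.) Our first theorem answers both questions.

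\begin{thm}\label{A}
Let $T$ be an ergodic endomorphism of a compact metrizable group $X$ and let $\F$ be any F\o lner sequence in $\N$. Then $\F$-normal elements exist, and for $y\in X$ the following are equivalent:
\begin{enumerate}
\item $y$ is $\F$-deterministic;
\item $xy$ is $\F$-normal for every $\F$-normal $x$;
\item $yx$ is $\F$-normal for every $\F$-normal $x$.
\end{enumerate}
\end{thm}

The phenomenon is not confined to a single transformation. Call a F\o lner sequence $(F_n)$ \emph{regular} if there is a constant $C$ such that, for each $N$, the union of all $F_n$ with $|F_n|\le N$ has at most $CN$ elements. Nested sequences and tempered sequences are regular.

\begin{thm}\label{B}
Let a countably infinite amenable group $\Gamma$ act by continuous automorphisms on a compact metrizable group $X$, and suppose that the Haar measure has completely positive entropy. Then conditions {\rm(1)--(3)} are equivalent for every regular F\o lner sequence $\F$ in $\Gamma$.
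\end{thm}

\begin{cor}\label{C}
For such an action and an arbitrary F\o lner sequence $\F$, an element is $\F$-deterministic if and only if it preserves normality along every subsequence of $\F$.
\end{cor}

We do not know whether regularity can be omitted in Theorem~\ref{B}; see Section~\ref{S6}.

The proofs in \cite{BD} use Pontryagin duality and a theorem on lifting generic points. The latter goes back to \cite{Ka,DW} and was recently proved for all F\o lner sequences in $\N$ by Downarowicz \cite{Do}. It rests on weak specification, which Dateyama \cite{Da} established for ergodic automorphisms of Abelian groups. No specification property is assumed in Theorem~\ref{B}. We proceed instead by joining every measure in sight with coin tossing. Convolving two such joinings makes their conditional measures depend continuously on the coin tosses, and then it suffices to lift points in the full shift. This use of convolution is borrowed from S.~Drury's work on Sidon sets \cite{Dr}. Correlations of invariant measures were studied, for a different purpose, in \cite{CDS}. For other extensions of Rauzy's theorem and of the related Kamae--Weiss theorem see \cite{Man} and \cite{BDV}, respectively.

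Section~\ref{S2} fixes the terminology. In Section~\ref{S3} we show that deterministic elements preserve normality, and that any measure of positive entropy correlates with the Haar measure. In Section~\ref{S4} this correlation is realized by a normal point, which proves Theorem~\ref{B}. In Section~\ref{S5} we remove regularity for a single endomorphism and obtain Theorem~\ref{A}. Section~\ref{S6} contains comments on the hypotheses and an open problem.

\section{Background material}\label{S2}

Let $\Gamma$ be a countably infinite amenable group with unit $o$, acting by continuous automorphisms on a compact metrizable group $X$ with unit $e$ and Haar measure $\lambda$. We fix a compatible bi-invariant metric $d\le1$ on $X$ and let $D$ be the associated Kantorovich metric on probability measures. It is convex and induces the weak* topology. We write $\mu(f)$ for $\int f\,d\mu$. Logarithms are natural.

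A \emph{F\o lner sequence} $\F=(F_n)$ consists of nonempty finite sets with $|gF_n\setminus F_n|=o(|F_n|)$ for all $g\in\Gamma$; necessarily $|F_n|\to\infty$. For a finite set $F$ put
$$
\E_F(x)=\frac1{|F|}\sum_{g\in F}\delta_{gx},\qquad \omega_F(x)=D(\E_F(x),\lambda).
$$
We say that $x$ \emph{generates} $\mu$ along $\F$ if $\E_{F_n}(x)\to\mu$. Such a measure $\mu$ is invariant.

\begin{defn}
An element $x$ is \emph{$\F$-normal} if it generates $\lambda$ along $\F$. It is \emph{$\F$-deterministic} if every measure that it generates along a subsequence of $\F$ has entropy zero.
\end{defn}

The same definitions apply to an endomorphism $T$ and a F\o lner sequence in $\N$, that is, a F\o lner sequence in $\Z$ consisting of subsets of $\N$. Passing to the opposite group of $X$ does not affect these definitions and interchanges (2) and (3). So it is always enough to prove that (1) is equivalent to (2).

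The average of $\E_L(gx)$ over $g\in F$ equals the average of $\E_{lF}(x)$ over $l\in L$. Hence
\begin{equation}\label{local}
\omega_F(x)\le\frac1{|F|}\sum_{g\in F}\omega_L(gx)+\max_{l\in L}\frac{|lF\setminus F|}{|F|}.
\end{equation}
If $\lambda$ is ergodic, the mean ergodic theorem gives $\lambda(\omega_L)\to0$ as $L$ runs through a F\o lner sequence.

Recall that $\F$ is \emph{tempered} if $|\bigcup_{k<n}F_k^{-1}F_n|\le C|F_n|$ for all $n$. Then $|\bigcup_{k\le n}F_k|\le(C+1)|F_n|$, and taking the last $n$ with $|F_n|\le N$ we see that $\F$ is regular. Every F\o lner sequence has a regular subsequence, for instance one along which the cardinalities at least double.

For a finite partition $\P$ let $\P(x)$ be the atom containing $x$ and let $\P^F=\bigvee_{g\in F}g^{-1}\P$. For an invariant measure $\mu$ one has $h_\mu(\P)=\lim H_\mu(\P^{F_n})/|F_n|$ and $h(\mu)=\sup_\P h_\mu(\P)$ (see \cite{KL}). The sets $E$ with $h_\mu(\{E,E^{\mathsf c}\})=0$ form the \emph{Pinsker $\sigma$-algebra}, and finite partitions contained in it have entropy zero. If this $\sigma$-algebra is trivial, $\mu$ has \emph{completely positive entropy}; in particular it is then ergodic. The letter $I$ stands for mutual information.

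Finally, let $\Omega=\{-1,1\}^\Gamma$, with coordinatewise multiplication, the shift $(gb)_h=b_{hg}$ and the uniform Bernoulli measure $\beta$. For finite $S\subset\Gamma$ put $b^S=\prod_{g\in S}b_g$. These functions form an orthonormal basis of $L^2(\beta)$. A \emph{joining} is an invariant measure on a product space with the prescribed marginals.

\section{Entropy and correlation with coin tossing}\label{S3}

\subsection{Coin tossing detects positive entropy}
Let $\mu$ be an invariant measure on $X$. To a joining $\xi$ of $\mu$ and $\beta$ we attach the function $u(x)=\EE_\xi[b_o\mid x]$. Then $|u|\le1$, $\mu(u)=0$ and, by invariance,
\begin{equation}\label{u}
\EE_\xi[b_g\mid x]=u(gx),\qquad g\in\Gamma.
\end{equation}
Let $\U(\mu)$ be the set of all functions obtained in this way.

\begin{lem}\label{coin}
If a real function $f\in L^2(\mu)$ is not measurable with respect to the Pinsker $\sigma$-algebra, then $\mu(fu)>0$ for some $u\in\U(\mu)$.
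\end{lem}

\begin{proof}
The sets $\{f>c\}$ with $\mu(f=c)=0$ generate the same $\sigma$-algebra as $f$. So for one such $c$ the partition $\P=\{\{f>c\},\{f\le c\}\}$ has positive entropy. Subtracting a constant, we assume that $c=0$.

Enumerate a F\o lner set $F_n$ as $g_1,\dots,g_N$. For $x$ with law $\mu$, let $p_i$ be the indicator of $\{f(g_ix)>0\}$ and let $q_i=\EE[p_i\mid p_1,\dots,p_{i-1}]$. We have
$$
H_\mu(\P^{F_n})=\sum_i\EE H(q_i,1-q_i),\qquad \EE|p_i-q_i|=2\EE q_i(1-q_i).
$$
For each $\eps>0$ there is a $C_\eps$ with $H(q,1-q)\le\eps+C_\eps q(1-q)$ on $[0,1]$. Hence there is a $c_0>0$ such that $\sum_i\EE|p_i-q_i|\ge c_0N$ for all large $n$.

Given $x$, draw independent signs $b_g$ so that $b_{g_i}$ has mean $p_i-q_i$ and the remaining signs are fair. The $p_i-q_i$ are martingale differences, so $\EE b^S=0$ for all $S\ne\emptyset$. Thus $b$ has law $\beta$. The product $f(g_ix)(p_i-q_i)$ is nonnegative, and therefore, for $s>0$,
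$$
\frac1N\sum_i\EE f(g_ix)b_{g_i}=\frac1N\sum_i\EE|f(g_ix)|\,|p_i-q_i|\ge s\bigl(c_0-\mu(|f|<s)\bigr).
$$
Fix $s$ for which the right side is positive. Average the laws of $(gx,gb)$ over $g\in F_n$ and take an accumulation point $\xi$. It is a joining of $\mu$ and $\beta$. All the averages have first marginal $\mu$, so approximating $f$ in $L^1(\mu)$ by continuous functions we get $\int f(x)b_o\,d\xi>0$.
\end{proof}

\emph{Until the end of Section~\ref{S4} we assume that $\lambda$ has completely positive entropy.} By Lemma~\ref{coin},
\begin{equation}\label{dense}
\text{$\U(\lambda)$ spans a dense subspace of $L^2_0(\lambda)=\{f\in L^2(\lambda):\lambda(f)=0\}$.}
\end{equation}

\subsection{Two properties of the Haar measure}
The first is an instance of the known disjointness between completely positive entropy and zero entropy (see \cite{GTW}). It follows quickly from \eqref{dense}.

\begin{prop}\label{easy}
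For every F\o lner sequence $\F$, if $x$ is $\F$-normal and $y$ is $\F$-deterministic, then $xy$ is $\F$-normal.
\end{prop}

\begin{proof}
Along subsequences, the pair $(x,y)$ generates joinings $\zeta$ of $\lambda$ with measures $\nu$ of entropy zero. It suffices to show that $\zeta=\lambda\times\nu$, because multiplication sends this measure to $\lambda$. Let $u\in\U(\lambda)$ come from a joining $\xi$. Draw $(x',y')$ from $\zeta$, and then $b$ from $\xi$ conditioned on $x'$. The law of the triple is invariant and the $b_g$ are independent. So for any finite partition $\Q$,
$$
|F_n|\,I(b_o;\Q(y'))\le I\bigl(b|_{F_n};\Q^{F_n}(y')\bigr)\le H_\nu(\Q^{F_n})=o(|F_n|).
$$
Thus $b_o$ is independent of $y'$, and $\int u(x')f(y')\,d\zeta=0$ for all bounded $f$. Now apply \eqref{dense}.
\end{proof}

The second is a counterpart of Rudin's inequality for Sidon sets \cite{Ru}.

\begin{lem}\label{LD}
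For each real $f\in C(X)$ and $\delta>0$ there is a $c>0$ such that, whenever $W\subset\Gamma$ and $|W|\le N$,
$$
\lambda\Bigl\{x:\sum_{g\in W}\bigl(f(gx)-\lambda(f)\bigr)>\delta N\Bigr\}\le \exp(-cN).
$$
\end{lem}

\begin{proof}
We may assume that $\lambda(f)=0$. If $u\in\U(\lambda)$, then \eqref{u} and Jensen's inequality give, for finitely many real numbers $t_g$,
$$
\int\exp\Bigl(\sum t_gu(gx)\Bigr)d\lambda\le\int\exp\Bigl(\sum t_gb_g\Bigr)d\beta\le\exp\Bigl(\tfrac12\sum t_g^2\Bigr).
$$
By H\"older's inequality, any real linear combination $U$ of elements of $\U(\lambda)$ satisfies the same bound with a constant $C_U$ in place of $\frac12$. Choose a real $\phi\in C(X)$ such that $\int f(xz)\phi(z)\,d\lambda(z)$ is uniformly $\frac\delta4$-close to $f(x)$. By \eqref{dense} we can then choose $U$ such that $\psi(x)=\int U(xz)\phi(z)\,d\lambda(z)$ is uniformly $\frac\delta2$-close to $f$. Substituting $gz$ for $z$, we obtain
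$$
\sum_{g\in W}\psi(gx)=\int\sum_{g\in W}\phi(gz)\,U(g(xz))\,d\lambda(z).
$$
By Jensen's inequality and the translation invariance of $\lambda$,
$$
\int\exp\Bigl(t\sum_{g\in W}\psi(gx)\Bigr)d\lambda(x)\le\exp\bigl(C_U\|\phi\|_\infty^2t^2N\bigr).
$$
Markov's inequality with a small $t>0$ ends the proof.
\end{proof}

In particular, \emph{a nontrivial irreducible character $\chi$ of $X$ has finite stabilizer $\Gamma_\chi=\{g:\chi\circ g=\chi\}$}. Otherwise the lemma would fail for $f=\operatorname{Re}\chi$, $\delta=\frac12$ and large sets $W\subset\Gamma_\chi$, since $f>\frac12$ near $e$.

\subsection{Measures of positive entropy correlate with the Haar measure}
Let $\xi,\xi'$ be joinings of $\lambda$ and $\beta$, and let $\xi_b,\xi'_b$ be their conditional measures on $X$ given $b\in\Omega$. Define
$$
\kappa_a=\int\xi_b*\xi'_{ab}\,d\beta(b),\qquad a\in\Omega.
$$
This makes sense for every $a$, since $b$ and $ab$ both have law $\beta$. If $a$ is also drawn from $\beta$, then $b$ and $ab$ are independent, so
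\begin{equation}\label{mean}
\int\kappa_a\,d\beta(a)=\lambda*\lambda=\lambda.
\end{equation}
For $f,f'\in C(X)$ the function $a\mapsto\int\xi_b(f)\xi'_{ab}(f')\,d\beta(b)$ is a convolution of bounded functions on the compact group $\Omega$, hence continuous. By the Stone--Weierstrass theorem, \emph{the map $a\mapsto\kappa_a$ is continuous}.

\begin{prop}\label{corr}
Let $\nu$ be an invariant measure with $h(\nu)>0$. There are a nontrivial irreducible character $\chi$, joinings $\xi,\xi'$ of $\lambda$ and $\beta$, and a joining $\eta$ of $\nu$ and $\beta$, such that
$$
\Theta:=\iint\chi(wy)\,d\kappa_a(w)\,d\eta(y,a)\ne0.
$$
\end{prop}

\begin{proof}
The entries of the irreducible unitary representations of $X$ generate the Borel $\sigma$-algebra, so they are not all measurable with respect to the Pinsker $\sigma$-algebra of $\nu$. Lemma~\ref{coin} yields a nontrivial irreducible representation $\rho$, with character $\chi$, and a function $v\in\U(\nu)$ with $\int\rho\,v\,d\nu\neq0$. Let $v$ come from a joining $\eta_1$. For joinings $\xi,\xi'$ to be chosen, with associated functions $u,u'$, put
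$$
R_S=\int\rho(x)b^S\,d\xi,\qquad R'_S=\int\rho(x)b^S\,d\xi',\qquad R''_S=\int\rho(y)a^S\,d\eta_1 .
$$
The families $(R_S)$ and $(R'_S)$ are square summable, and $\|R''_S\|\le1$. Expanding $\xi_b(\rho)$ and $\xi'_{ab}(\rho)$ in the basis $(b^S)$ gives the absolutely convergent series $\kappa_a(\rho)=\sum_SR_SR'_Sa^S$.

For $t\in[0,1]$, let $\eta_t$ be the joining obtained from $\eta_1$ by multiplying the coordinates of $a$ by independent signs of mean $t$. For $\eta=\eta_t$ we get
$$
\Theta=\sum_St^{|S|}\tr(R_SR'_SR''_S).
$$
It suffices to make the linear coefficient of this power series nonzero. Abbreviating $\{g\}$ to $g$ and using \eqref{u}, we see that this coefficient equals $\sum_{g\in\Gamma}\lambda(p_gu)$, where
$$
p_g(x)=\tr\bigl(\rho(g^{-1}x)R'_gR''_g\bigr)=\iint\chi\bigl(g^{-1}(xx'y)\bigr)u'(x')v(y)\,d\lambda(x')\,d\nu(y).
$$

The function $x\mapsto\rho(x)R''_o$ is nonzero and has mean zero. By \eqref{dense} we can choose $u'$ with $R'_oR''_o\ne0$, and then $p_o\ne0$.

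The first formula for $p_g$ shows that $p_g\in L^2_0(\lambda)$, that $\sum_g\|p_g\|_2^2<\infty$, and that $p_g\perp p_h$ unless $\chi\circ g^{-1}=\chi\circ h^{-1}$. The second shows that $p_g=p_h$ in the latter case. Since $\Gamma_\chi$ is finite, $p=\sum_gp_g$ converges in $L^2_0(\lambda)$. Its projection on the span of the entries of $\rho$ is $|\Gamma_\chi|\,p_o\ne0$. By \eqref{dense} again, $\lambda(pu)\ne0$ for some $u\in\U(\lambda)$.
\end{proof}

\section{Rauzy theorem for actions of amenable groups}\label{S4}

Suppose that $y$ generates a measure $\nu$ of positive entropy along a subsequence $(A_n)$ of $\F$. Fix $\chi,\xi,\xi',\eta,\Theta$ as in Proposition~\ref{corr}. We will construct a random element $w$ which is almost surely normal, while the expected averages of $\chi$ along the orbit of $wy$ accumulate at $\Theta$.

\subsection{Lifting to the full shift}
We need only an averaged form of the lifting lemma for full shifts (for $\Gamma=\Z$ compare \cite{CDS}).

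\begin{lem}\label{lift}
There are random elements $a^{(n)}\in\Omega$ such that, for all $f\in C(X\times\Omega)$,
$$
\frac1{|A_n|}\sum_{h\in A_n}\EE f(hy,ha^{(n)})\longrightarrow\eta(f).
$$
\end{lem}

\begin{proof}
Composing $\eta$ with an optimal coupling of $\nu$ and $\E_{A_n}(y)$, we get measures $\eta_n\to\eta$ of the form $\eta_n=|A_n|^{-1}\sum_{\gamma\in A_n}\delta_{\gamma y}\times\theta_\gamma$. Put $\theta_\gamma=\beta$ for $\gamma\notin A_n$, and draw independent elements $c^\gamma\in\Omega$ with laws $\theta_\gamma$.

Fix a finite set $L$. Independently of the $c^\gamma$, give the elements of $\Gamma$ independent uniform labels from $[0,1]$, and let $\gamma(h)$ be the element of $L^{-1}h$ with the least label. Define $a_h=(c^{\gamma(h)})_{h\gamma(h)^{-1}}$.

Let $f$ depend on its second argument only through the coordinates in a finite set $K$. Write $\gamma=\gamma(h)=l^{-1}h$; here $l$ is uniformly distributed on $L$. Outside an event of probability at most $\eps_L=\sum_{g\in K}|g^{-1}L\triangle L|/|L|$, we have $\gamma(gh)=\gamma$ for all $g\in K$, and then $f(hy,ha)=f(l\gamma y,lc^\gamma)$. For fixed $l$, the average of $\EE f(l\gamma y,lc^\gamma)$ over $\gamma\in l^{-1}A_n$ equals $\eta_n(f\circ l)+o(1)$, which tends to $\eta(f)$. So the averages in the lemma equal $\eta(f)$ up to an error of at most $2\|f\|_\infty\eps_L+o(1)$. Functions $f$ of this kind are dense, and it remains to let $L$ run sufficiently slowly through a F\o lner sequence.
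\end{proof}

\subsection{A random element of $X$}\label{random}
We use Marton's inequality \cite{Mar}: a measure on $\{-1,1\}^m$ whose relative entropy with respect to the uniform measure is $J$ can be coupled with the uniform measure so that the expected number of disagreements is at most $\sqrt{mJ/2}$.

The construction depends on pairwise disjoint finite sets $B_k\subset\Gamma$, successively finer finite partitions $\Q_k$ of $X$, and indices $n_k$ ($k\ge1$). Write $B=\bigcup_kB_k$ and $B_{<k}=\bigcup_{i<k}B_i$.

Draw $(x,b^\circ)$ from $\xi$. We modify $b^\circ$ successively on $B_1,B_2,\dots$, obtaining a random element $b$ equal to $b^\circ$ outside $B$. At step $k$ let $Z_k=(\Q_k(x),b|_{B_{<k}})$. The block $b^\circ|_{B_k}$ is uniform, so the mean relative entropy of its law given $Z_k$ is $I(b^\circ|_{B_k};Z_k)\le H(Z_k)$. Applying Marton's inequality conditionally on $Z_k$, we define a block $b|_{B_k}$ which is uniform, independent of $Z_k$, and satisfies
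\begin{equation}\label{marton}
m_k:=\sum_{h\in B_k}\PP(b_h\ne b^\circ_h)\le\sqrt{|B_k|\,\bigl(\log|\Q_k|+|B_{<k}|\bigr)}.
\end{equation}
Since $Z_{k+1}$ determines $Z_k$ and $b|_{B_k}$, the variables $Z_k,\ b|_{B_k},\ b|_{B_{k+1}},\dots$ are independent. In particular $b|_B$ is uniform.

Independently of $(x,b^\circ,b)$, draw $a\in\Omega$ which agrees with $a^{(n_k)}$ on each $B_k$, and whose coordinates outside $B$ are fair signs independent of one another and of $a|_B$. Then $ab$ has law $\beta$. Finally, given everything so far, draw $x'$ from $\xi'_{ab}$, and set
$$
w=xx'.
$$

\begin{lem}\label{loc}
Let $\phi\in C(X\times X)$ and $\Phi(z,a)=\int\phi(w',z)\,d\kappa_a(w')$. For each $\delta>0$ there are a finite set $K\ni o$ and a constant $N$, not depending on the data $B_k,\Q_k,n_k$, such that for all $g\in\Gamma$,
$$
\bigl|\EE\phi(gw,gy)-\EE\Phi(gy,ga)\bigr|\le\delta+N\sum_{h\in Kg}\PP(b_h\ne b_h^\circ).
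$$
We may also require that $\Phi(z,a)$ varies by at most $\delta$ when $z$ and $a|_K$ are fixed.
\end{lem}

\begin{proof}
By the Stone--Weierstrass theorem it suffices to treat, in place of $\phi(xx',z)$, products $f(x)f'(x')f''(z)$ of continuous functions bounded by $1$. The factor $f''(gy)$ is not random, so we omit it. Let $\psi(b)=\xi'_b(f')$. Choose $\psi_K$, bounded by $1$ and depending on the coordinates in a finite set $K$, with $\|\psi-\psi_K\|_{L^1(\beta)}\le\delta/2$. By the invariance of $\xi'$,
$$
\EE f(gx)f'(gx')=\EE f(gx)\psi(g(ab)).
$$
Replacing $\psi$ by $\psi_K$ costs at most $\delta/2$, since $ab$ has law $\beta$. Next, replacing $b$ by $b^\circ$ costs at most $2\sum_{h\in Kg}\PP(b_h\ne b_h^\circ)$. Returning from $\psi_K$ to $\psi$ costs $\delta/2$ again. Since $a$ is independent of $(x,b^\circ)$ and $\xi$ is invariant, the resulting expression is
$$
\EE f(gx)\psi(g(ab^\circ))=\EE\int\xi_c(f)\,\xi'_{(ga)c}(f')\,d\beta(c),
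$$
as required. The last assertion follows from the continuity of $\Phi$ by enlarging $K$.
\end{proof}

\begin{lem}\label{cell}
Given $\Q_k(x)$, draw $x_k$ from $\lambda$ conditioned on this atom, independently of everything else. Then the law of $w_k=x_kx'$ is at most $2^{|B_{<k}|}\lambda$.
\end{lem}

\begin{proof}
Condition on $(x,b^\circ,b,a|_B)$. The coordinates of $ab$ outside $B$ are then independent fair signs, so the conditional law of $x'$ depends only on $(ab)|_B$. Hence the law of $\Q_k(x)$ given $(x',a|_B,b|_B)$ is its law given $b|_B$. This in turn is its law given $b|_{B_{<k}}$, which gives an atom $Q$ probability at most $2^{|B_{<k}|}\lambda(Q)$. So, given $x'$, the law of $x_k$ is at most $2^{|B_{<k}|}\lambda$. Now use the translation invariance of $\lambda$.
\end{proof}

\subsection{Dyadic scales}
Let $\F$ be regular, with constant $C$. The \emph{scale} of $F_n$ is the integer $j$ with $2^{j-1}<|F_n|\le2^j$. Each scale is shared by finitely many $F_n$.

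\begin{lem}\label{scales}
There are sets $W_0\subset W_1\subset\cdots$ with $|W_j|\le C2^j$ such that $|gW_j\setminus W_j|=o(2^j)$ for every $g\in\Gamma$, and $|F_n\setminus W_j|=o(|F_n|)$ when $j$ is the scale of $F_n$.
\end{lem}

\begin{proof}
Let $G_j$ be the union of all $F_n$ with $|F_n|\le2^j$. Let $K_m\ni o$ be finite sets increasing to $\Gamma$. For fixed $j,m$ the sets $G^{(i)}=\{g:K_m^ig\subset G_j\}$, $0\le i\le m$, decrease and satisfy $K_mG^{(i+1)}\subset G^{(i)}$. For some $i<m$ we have $|G^{(i)}\setminus G^{(i+1)}|\le|G_j|/m$. The set $W'_j=G^{(i+1)}$ then satisfies $|K_mW'_j\setminus W'_j|\le C2^j/m$ and contains $G^{(m)}$. If $m=m(j)$ tends to infinity slowly enough, then $G^{(m)}$ contains all but $o(|F_n|)$ elements of each $F_n$ of scale $j$. Put $W_j=\bigcup_{i\le j}W'_i\subset G_j$.
\end{proof}

We discard finitely many terms of $\F$ and replace each $F_n$ of scale $j$ by $F_n\cap W_j$, still calling $j$ its scale. This changes no generated measure. Now
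$$
F_n\subset W_j\quad\text{and}\quad 2^{j-2}\le|F_n|\le2^j\qquad\text{if $F_n$ has scale $j$}.
$$
Let $\Delta_j(z)$ be the maximum of $\omega_{F_n}(z)$ over all $F_n$ of scale $j$ (zero if there are none). Then $z$ is $\F$-normal if and only if $\Delta_j(z)\to0$. Clearly
\begin{equation}\label{D1}
|\Delta_j(z)-\Delta_j(z')|\le\max_{g\in W_j}d(gz,gz').
\end{equation}
By \eqref{local}, for each finite set $L$ we have, uniformly in $z$ as $j\to\infty$,
\begin{equation}\label{D2}
\Delta_j(z)\le2^{2-j}\sum_{g\in W_j}\omega_L(gz)+o(1).
\end{equation}
Applying Lemma~\ref{LD} to a function $\omega_L$ with small integral, we find for each $k$ a $c_k>0$ such that
\begin{equation}\label{D3}
\lambda(\Delta_j>1/k)\le\exp(-c_k2^j)\qquad\text{for all large }j.
\end{equation}

\subsection{Proof of Theorem~\ref{B}}
In view of Proposition~\ref{easy}, we only need to find an $\F$-normal $w$ such that $wy$ is not $\F$-normal. We choose the data of Subsection~\ref{random} inductively, together with integers $0=t_0<r_1<t_1<r_2<t_2<\cdots$.

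At stage $k$ we first fix an integer $M\ge1$ with $c_k2^M\ge C$, and a finite partition $\P_k$, finer than $\P_{k-1}$, whose atoms have diameters at most $1/k$. The remaining parameters are an integer $p>k$ and the index $n=n_k$. With $s$ denoting the scale of $A_n$, put
$$
r_k=s-p,\quad q=s-k,\quad t_k=s+M,\qquad B_k=A_n\setminus W_q,\quad \Q_k=\P_k^{W_{r_k}}.
$$
We take $n$ so large that $r_k>t_{k-1}$. Then $B_k\subset W_s$ is disjoint from the earlier sets $B_i$, and all later ones will be disjoint from $W_{t_k}$. Below, $o(\cdot)$ refers to $n\to\infty$ with the other parameters fixed, and no estimate depends on the later stages. By \eqref{marton},
$$
m_k\le\tau2^s+o(2^s),\qquad\text{where }\tau=\bigl(C2^{-p}\log|\P_k|\bigr)^{1/2}.
$$

\smallskip\noindent{\bf Step 1. The scales $r_k<j\le t_k$.}
Given $\delta>0$, choose $L$ with $\lambda(\omega_L)<\delta$, and let $K,N$ be given by Lemma~\ref{loc} for $\phi(w',z)=\omega_L(w')$. Here $\Phi(a)=\kappa_a(\omega_L)$ is nonnegative, and $\beta(\Phi)<\delta$ by \eqref{mean}. By Lemma~\ref{scales} and the F\o lner property of $(A_n)$, all but $o(2^s)$ elements $g\in W_j$ are of one of two kinds.
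\begin{itemize}
\item $Kg\cap B=\emptyset$. Then $(ga)|_K$ is uniform and $b=b^\circ$ on $Kg$, so $\EE\omega_L(gw)\le3\delta$.
\item $Kg\subset B_k\cap W_j$, which is possible only for $j>q$. Then $g\in A_n$ and
$$
\EE\omega_L(gw)\le2\delta+\EE\Phi(ga^{(n)})+N\sum_{h\in Kg}\PP(b_h\ne b_h^\circ).
$$
\end{itemize}
By Lemma~\ref{lift}, $\sum_{g\in A_n}\EE\Phi(ga^{(n)})\le\delta2^s+o(2^s)$. Summing over $g\in W_j$ and using \eqref{D2}, we obtain
\begin{equation}\label{main}
\EE\Delta_j(w)\le
\begin{cases}
12C\delta+o(1),& r_k<j\le q,\\
12C\delta+2^{k+2}(\delta+N|K|\tau)+o(1),& q<j\le t_k.
\end{cases}
\end{equation}

\smallskip\noindent{\bf Step 2. The correlation.}
Let $K',N'$ be given by Lemma~\ref{loc} for $\phi(w',z)=\chi(w'z)$ and $\delta=1/k$. All but $C2^{s-k}+o(2^s)$ elements $g\in A_n$ satisfy $K'g\subset B_k$, and $|A_n|\ge2^{s-2}$. So Lemmas~\ref{loc} and~\ref{lift} give
\begin{equation}\label{cor}
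\Bigl|\frac1{|A_n|}\sum_{g\in A_n}\EE\chi(g(wy))-\Theta\Bigr|\le\frac2k+4N'|K'|\tau+8C\chi(e)2^{-k}+o(1).
\end{equation}

\smallskip\noindent{\bf Step 3. The scales $t_k<j\le r_{k+1}$.}
For $g\in W_j$, the points $gx$ and $gx_{k+1}$ lie in the same atom of $\P_{k+1}$. By the bi-invariance of $d$ and \eqref{D1}, we have $\Delta_j(w)\le\Delta_j(w_{k+1})+1/k$. Since $B_{<k+1}\subset W_s$, Lemma~\ref{cell} and \eqref{D3} yield
\begin{equation}\label{tail}
\sum_{t_k<j\le r_{k+1}}\PP\bigl(\Delta_j(w)>2/k\bigr)\le2^{C2^s}\sum_{j>s+M}\exp(-c_k2^j)=o(1).
\end{equation}

\smallskip\noindent{\bf Step 4. The choice of $p$ and $n$.}
The second line of \eqref{main} concerns $M+k$ scales. We use it with a $\delta$ so small that $(M+k)(12C+2^{k+2})\delta<2^{-k}$. This fixes $K$ and $N$. We then take $p$ so large that $(M+k)2^{k+2}N|K|\tau<2^{-k}$ and $4N'|K'|\tau<1/k$. The first line of \eqref{main} concerns fewer than $p$ scales and does not involve $\tau$. We use it with another $\delta$, satisfying $12Cp\delta<2^{-k}$. Finally, we take $n$ so large that all the terms $o(1)$ add up to less than $2^{-k}$.

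With these choices
$$
\sum_k\ \sum_{r_k<j\le t_k}\EE\Delta_j(w)<\infty,\qquad
\sum_k\ \sum_{t_k<j\le r_{k+1}}\PP\bigl(\Delta_j(w)>2/k\bigr)<\infty .
$$
Hence $\Delta_j(w)\to0$, that is, $w$ is $\F$-normal almost surely. By \eqref{cor}, the expectation of $\E_{A_{n_k}}(wy)(\chi)$ tends to $\Theta\ne0$. If $wy$ were almost surely $\F$-normal, it would tend to $\lambda(\chi)=0$ by bounded convergence. So with positive probability $w$ is $\F$-normal and $wy$ is not.\qed

\begin{proof}[Proof of Corollary~\ref{C}]
An $\F$-deterministic element is deterministic along every subsequence, so Proposition~\ref{easy} applies. Any other element generates a measure of positive entropy along a regular subsequence, and Theorem~\ref{B} applies to that subsequence.
\end{proof}

\section{Rauzy theorem for ergodic endomorphisms}\label{S5}

Until Subsection~\ref{end}, $T$ is an ergodic \emph{automorphism} of $X$. We use the theorem that $(X,\lambda,T)$ is isomorphic to a Bernoulli shift, possibly of infinite entropy (Aoki \cite{Ao}, Lind \cite{Li}, Miles and Thomas \cite{MT}). In particular $\lambda$ has completely positive entropy. Moreover, every finite partition $\P$ is very weakly Bernoulli \cite{O,OW}. This means that, with $\P^-=\bigvee_{n<0}T^{-n}\P$,
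\begin{equation}\label{vwb}
\int\bar d_L\bigl(\lambda(\,\cdot\mid\P^-),\lambda\bigr)\,d\lambda\longrightarrow0\qquad(L\to\infty).
\end{equation}
Here $\bar d_L$ is the least expected proportion of disagreements in a coupling of the laws of the $\P$-names over $[0,L)$.

\subsection{Gluing orbit segments}
The following approximate specification property does not require commutativity.

\begin{prop}\label{glue}
For each $\eps>0$ and all sufficiently large $L$ the following holds. Let $J_1,\dots,J_m$ be consecutive intervals of length $L$, and let $x_0,t_1,\dots,t_m\in X$. Then there is an $x\in X$ with $d(T^nx,T^nx_0)\le\eps$ for all $n<\min J_1$ and
$$
\frac1L\sum_{n\in J_i}d(T^nx,T^nt_i)\le\eps,\qquad i=1,\dots,m.
$$
\end{prop}

We need three lemmas. For a finite-dimensional unitary representation $\pi$ of $X$, put $|x|=\|\pi(x)-\mathrm{Id}\|$. Then $|x^{-1}x'|$ is a bi-invariant pseudometric bounded by $2$. Put also
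$$
Y_\pi=\{(\pi(T^nx))_{n\in\Z}:x\in X\},\qquad G_\pi=\{(\pi(x),\pi(Tx)):x\in X\}.
$$
Call $\pi$ \emph{Markov} if $Y_\pi$ contains every sequence whose pairs of consecutive terms all lie in $G_\pi$. The first lemma is due to Kitchens and Schmidt \cite{KS}; we recall the proof.

\begin{lem}\label{markov}
For every $\pi$, some sum $\pi\oplus(\pi\circ T)\oplus\dots\oplus(\pi\circ T^{m-1})$ is Markov.
\end{lem}

\begin{proof}
The compact Lie groups $N_k=\{\pi(T^kx):\pi(T^ix)=\mathrm{Id}\text{ for }0\le i<k\}$ decrease, so $N_k=N_m$ for some $m\ge1$ and all $k\ge m$. Let $k>m$, and suppose that the blocks $(g_0,\dots,g_{k-1})$ and $(g_{k-m},\dots,g_k)$ occur in $Y_\pi$. Extend the first to an occurring block $(g_0,\dots,g_{k-1},g')$. Then $g'^{-1}g_k\in N_m=N_k$. As $Y_\pi$ is a group, $(g_0,\dots,g_k)$ occurs in it. By induction and compactness, $Y_\pi$ contains every sequence whose blocks of length $m+1$ all occur in $Y_\pi$. This is the claim.
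\end{proof}

\begin{lem}\label{decay}
Let $\pi$ be Markov. There are $\delta_0,C_0>0$ and $\theta\in(0,1)$ with the following property. Suppose that $|T^nz|\le\delta\le\delta_0$ for all $n<0$ and $|T^nz|\to0$ as $n\to-\infty$. Then there is a $z'$ with $\pi(T^nz')=\pi(T^nz)$ for $n\ge0$ and $|T^{-n}z'|\le C_0\delta\theta^n$ for $n\ge1$.
\end{lem}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of $G_\pi$. Call a sequence $(v_1,v_2,\dots)$ of skew-Hermitian matrices \emph{admissible} if $v_n\to0$ and $(v_{n+1},v_n)\in\mathfrak g$ for all $n$. The first terms of admissible sequences form a finite-dimensional vector space $V$, and all their terms lie in $V$.

Using a basis of $V$, choose linearly for each $v\in V$ an admissible sequence $(S_nv)_{n\ge1}$ with $S_1v=v$. Then $\|S_n\|\to0$, so $\|S_{p+1}\|\le\frac12$ for some $p\ge1$. Follow the sequence of $v$ up to $S_{p+1}v$, then continue with the sequence chosen for $S_{p+1}v$, and so on. This gives an admissible sequence with $v'_1=v$ and $\|v'_n\|\le C_1\theta^n\|v\|$, where $C_1$ and $\theta<1$ depend only on $\pi$.

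Elements of $G_\pi$ close to the identity have their logarithms in $\mathfrak g$. So if $\delta_0$ is small, the sequence $v_n=\log\pi(T^{-n}z)$ is admissible and $\|v_1\|\le2\delta$. Take $(v'_n)$ as above with $v'_1=v_1$. Replace the terms $\pi(T^{-n}z)$, $n\ge1$, by $\exp v'_n$, and keep the other terms of $(\pi(T^nz))_{n\in\Z}$. The term with index $-1$ is unchanged, so by the Markov property the new sequence comes from some $z'\in X$.
\end{proof}

\begin{lem}\label{steer}
Let $\pi$ be Markov and $\eps>0$. For all sufficiently large $L$ and every $t\in X$ there is a $z\in X$ such that
$$
|T^{-n}z|\le\eps\theta^n\quad(n\ge1),\qquad\frac1L\sum_{0\le n<L}|T^n(t^{-1}z)|\le\eps.
$$
\end{lem}

\begin{proof}
Let $0<\delta<\frac14$, and let the atoms of $\P$ have diameters at most $\delta$ in the pseudometric. Let $L$ be so large that the integral in \eqref{vwb} is less than $\delta^2$.

We first enlarge $\P^-$ so that its atoms consist of asymptotic points, following the construction of Rokhlin and Sinai (compare \cite{BHR}). It relies on a standard consequence of Pinsker's formula \cite{Pa}: for finite partitions $\Q,\mathcal R$,
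$$
H\bigl(\Q\mid\Q^-\vee T^k\mathcal R^-\bigr)\to H(\Q\mid\Q^-)\qquad(k\to\infty).
$$
By the chain rule, $I(\Q^{[0,L)};T^k\mathcal R^-\mid\Q^-)\to0$. Take finite partitions $\mathcal R_i$ with diameters tending to zero. Put $\Q_1=\P$ and $\Q_{i+1}=\Q_i\vee T^{k_i}\mathcal R_i$, with $k_i\ge0$ so large that $I(\Q_i^{[0,L)};\Q_{i+1}^-\mid\Q_i^-)\le2^{-i}\delta^4$. For $\mathcal A=\bigvee_i\Q_i^-$, summing over $i$ gives $I(\P^{[0,L)};\mathcal A\mid\P^-)\le\delta^4$.

By Pinsker's inequality, the laws of the $\P$-name over $[0,L)$ given $\mathcal A$ and given $\P^-$ are, on average, within $\delta^2$ in total variation. So there is an atom $Q$ of $\mathcal A$ which carries a conditional measure at $\bar d_L$-distance less than $2\delta^2$ from $\lambda$. Let $E$ be the set of points whose $\P$-name over $[0,L)$ differs from the name of some point of $Q$ in fewer than $\delta L$ places. By Markov's inequality, $\lambda(E)\ge1-2\delta>\frac12$.

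Thus $E$ meets $tE$, that is, $t=t_1t_2^{-1}$ with $t_1,t_2\in E$. Let $z_1,z_2\in Q$ be the corresponding points, and put $z=z_1z_2^{-1}$. The average of $|T^n(t_i^{-1}z_i)|$ over $[0,L)$ is at most $3\delta$, so that of $|T^n(t^{-1}z)|$ is at most $6\delta$. Since $z_1,z_2$ lie in one atom of $\mathcal A$, we have $|T^nz|\le\delta$ for $n<0$, and $|T^nz|\to0$ as $n\to-\infty$. If $\delta$ is small enough, Lemma~\ref{decay} provides the required point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{glue}]
By the Peter--Weyl theorem, compactness and Lemma~\ref{markov}, there are a Markov representation $\pi$ and a constant $C_2$ with $d(x,x')\le\eps/2+C_2|x^{-1}x'|$. So it suffices to prove the statement for the pseudometric.

Apply Lemma~\ref{steer} with a small $\eps'$, shifted in time to the interval $J_i$. Inductively, put $x_i=x_{i-1}z_i$, where $z_i$ is given by the lemma for the target $x_{i-1}^{-1}t_i$. Then the orbit of $x_i$ follows that of $t_i$ on $J_i$ with average error at most $\eps'$. At a time $n<\min J_{i+1}$, the later corrections contribute at most
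$$
\sum_{l>i}|T^nz_l|\le\eps'\sum_{l>i}\theta^{\min J_l-n}\le\frac{\eps'}{1-\theta}.
$$
This also holds for $i=0$. Since $\theta$ does not depend on $\eps'$, we can take $x=x_m$.
\end{proof}

\subsection{From a subsequence to the whole F\o lner sequence}
We now replace the atypical segments of an orbit by typical ones, as is done in \cite{Do} under weak specification.

\begin{prop}\label{repair}
Let $\F$ be any F\o lner sequence in $\N$ and let $x_0$ be normal along a subsequence $\F'$ of $\F$. Then there are an $\F$-normal $x$ and a subsequence $(A_k)$ of $\F'$ such that
$$
\frac1{|A_k|}\sum_{n\in A_k}d(T^nx,T^nx_0)\longrightarrow0.
$$
\end{prop}

\begin{proof}
Let $\eps_k=2^{-k}$. Choose $\ell_k$ such that $f_k=\omega_{[0,\ell_k)}$ has $\lambda(f_k)<\eps_k^2$. Choose increasing lengths $L_k>\ell_k/\eps_k^2$ for which Proposition~\ref{glue} holds with $\eps_k$. By \eqref{local}, for an interval $J$ of length $L_k$,
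\begin{equation}\label{block}
\omega_J(z)\le\frac1{L_k}\sum_{n\in J}f_k(T^nz)+\eps_k^2.
\end{equation}
Integrating, we see that some $z$ has $\omega_J(z)\le\eps_k$.

Choose alternately integers $N_1<N_2<\cdots$ and terms $A_k$ of $\F'$, with increasing indices, so that $L_k$ divides $N_{k+1}-N_k$ and:
\begin{enumerate}[(i)]
\item if a term $F$ of $\F$ meets $[N_k,\infty)$, then $[n-L_k,n+L_k]\subset F$ for all but $\eps_k|F|$ elements $n\in F$;
\item $N_k\le\eps_k|A_k|$, $\ \max A_k<N_{k+1}$, and $\sum_{n\in A_k}f_k(T^nx_0)\le\eps_k^2|A_k|$.
\end{enumerate}
Condition (i) holds for large $N_k$, because only finitely many terms of $\F$ violate its conclusion.

Divide $[N_k,N_{k+1})$ into intervals of length $L_k$, said to be of \emph{rank} $k$. For such an interval $J$, let $t_J=x_0$ if $\omega_J(x_0)\le\eps_k$. Otherwise let $t_J$ be any point with $\omega_J(t_J)\le\eps_k$. Apply Proposition~\ref{glue} successively for $k=1,2,\dots$ to the intervals of rank $k$, each time starting from the point obtained before. Let $x$ be an accumulation point of the resulting sequence. On each $J$ of rank $k$, the average of $d(T^nx,T^nt_J)$ is at most $\sum_{i\ge k}\eps_i=2\eps_k$. In particular $\omega_J(x)\le3\eps_k$.

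Fix $k_0$. For a term $F$ of $\F$, let $k$ be the largest index such that $F$ meets $[N_k,\infty)$. This index tends to infinity along $\F$. By (i), all but $\eps_k|F|+N_{k_0}$ elements of $F$ lie in intervals of rank at least $k_0$ contained in $F$. Hence $\limsup_n\omega_{F_n}(x)\le3\eps_{k_0}$, and $x$ is $\F$-normal.

Similarly, all but $2\eps_k|A_k|$ elements of $A_k$ lie in intervals of rank $k$ contained in $A_k$. By \eqref{block}, (ii) and Markov's inequality, those among these intervals with $\omega_J(x_0)>\eps_k$ cover at most $2\eps_k|A_k|$ elements. So the average of $d(T^nx,T^nx_0)$ over $A_k$ is at most $6\eps_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}\label{end}
Suppose first that $T$ is an automorphism. By the mean ergodic theorem some point is normal along a subsequence of $\F$, so $\F$-normal points exist by Proposition~\ref{repair}. The implication (1)$\Rightarrow$(2) is Proposition~\ref{easy}.

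If $y$ is not $\F$-deterministic, then Corollary~\ref{C} gives a subsequence $\F'$ and an $\F'$-normal point $x_0$ such that $x_0y$ is not $\F'$-normal. Passing to a further subsequence, we may assume that $x_0y$ generates a measure $\mu\ne\lambda$ along $\F'$. Let $x$ and $(A_k)$ be given by Proposition~\ref{repair}. Since $d$ is bi-invariant, $xy$ generates $\mu$ along $(A_k)$. Thus $x$ is $\F$-normal and $xy$ is not.

For an endomorphism $T$, pass to the natural extension
$$
\bar X=\{(x_n)\in X^\Z:x_{n+1}=Tx_n\text{ for all }n\}.
$$
This is a compact metrizable group on which the shift is an ergodic automorphism. The projection on the coordinate $0$ is an equivariant homomorphism onto $X$. It induces an entropy preserving bijection between the invariant measures, under which the Haar measures correspond. Hence a point of $\bar X$ is $\F$-normal, or $\F$-deterministic, if and only if its image is. The theorem for $X$ therefore follows from the theorem for $\bar X$.\qed

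\section{Comments on the hypotheses and an open problem}\label{S6}

\begin{rem}
Theorem~\ref{A} covers every endomorphism that has a normal element. Indeed, suppose that $T$ is not ergodic. By the orthogonality relations, some nontrivial irreducible character satisfies $\chi\circ T^m=\chi$ with $m\ge1$. Then $f=\sum_{i<m}\operatorname{Re}\chi\circ T^i$ is continuous and invariant, with $\lambda(f)=0$ and $f(e)>0$. A normal point $x$ would give $\lambda(f^2)=f(x)^2=\lambda(f)^2=0$, which is impossible.
\end{rem}

\begin{rem}
In Theorem~\ref{B}, completely positive entropy cannot be replaced by mixing. Consider Ledrappier's $\Z^2$-action on
$$
\{x\in(\Z/2\Z)^{\Z^2}:x_{i,j}+x_{i+1,j}+x_{i,j+1}=0\text{ for all }i,j\}.
$$
It is mixing and has topological entropy zero, so all its points are deterministic. Almost every $x$ is normal along the squares $[1,n]^2$, yet $x+x=0$ is not.
\end{rem}

For groups other than $\Z$ and F\o lner sequences that are not regular, we have proved only Proposition~\ref{easy} and Corollary~\ref{C}. The proof of Theorem~\ref{A} shows that the analog of Proposition~\ref{repair} would remove the regularity assumption from Theorem~\ref{B}. We do not know even the following.

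\begin{ques}
Let a countable amenable group act on a compact metrizable group by automorphisms, with Haar measure of completely positive entropy. Do $\F$-normal elements exist for every F\o lner sequence $\F$?
\end{ques}

\end{document}
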